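\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\im}{{\rm i}}
\newcommand{\ee}{\varepsilon}
\newcommand{\Ups}{\Upsilon}
\newcommand{\MB}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\sh}{{\rm sh}}
\DeclareMathOperator{\erf}{erf}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{criterion}{Criterion}
\numberwithin{equation}{section}

\begin{document}

\title[Explicit Prandtl modes: short proofs]{Explicit modes of the linearised
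Prandtl equations: short proofs via a Wronskian identity and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Anna and Kortum solved the spectral ODE of G\'erard-Varet and Dormy by means of
Kummer's functions, showed that it has exactly one unstable eigenpair, and described
all modes of the Prandtl equations linearised around a quadratic shear flow. We give
short, self-contained proofs of these three results.\\
Both representation theorems follow from one Wronskian identity. It replaces the
three-term recurrences and the operator calculus of the original proofs.\\
Uniqueness follows from the maximum principle on the real line. The argument uses no
asymptotics of special functions, and it derives the eigenvalue and the eigenfunction.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
This note has two aims, both concerning the results of De Anna and Kortum \cite{DK}.
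The first is to give a short treatment of the ordinary differential equation behind
the high-frequency instability of the Prandtl equations
(cf.~Theorem~\ref{thm:X} and Corollary~\ref{cor:W}).

\smallskip\noindent
The second is to obtain from the same computation all solutions of
\begin{equation}\label{eq:Prandtl}
  \partial_t u+U_\sh\partial_x u+vU_\sh'-\partial_y^2u=0,\qquad
  \partial_xu+\partial_yv=0,\qquad (t,x,y)\in(0,T)\times\mathbb T\times\R_+,
\end{equation}
with $U_\sh(y)=\alpha+\beta(y-a)^2$, $\alpha\in\R$, $\beta<0$ and $a\ge0$, that have
the form
\begin{equation}\label{eq:modes}
  u=\phi_k'(y)\,e^{\im kx+\sigma\sqrt{|k|}\,t},\qquad
  v=-\im k\,\phi_k(y)\,e^{\im kx+\sigma\sqrt{|k|}\,t},\qquad
  k\in\ZZ\setminus\{0\},\quad\sigma\in\CC
\end{equation}
(cf.~Theorem~\ref{thm:modes}).

\smallskip\noindent
Sections~\ref{sec:intro1} and~\ref{sec:intro2} contain the statements and compare
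the proofs with the earlier ones. Section~\ref{sec:forms} reduces both problems to
one third-order equation. The two theorems are proved in Sections~\ref{sec:X}
and~\ref{sec:modes}, and the corollary in Section~\ref{sec:W}. No result of
\cite{DK} is assumed.

\subsection{The spectral criterion and Kummer's functions}\label{sec:intro1}$\,$

\smallskip\noindent
Short waves destabilise a boundary layer near a point of zero shear, a mechanism
studied formally by Cowley, Hocking and Tutty \cite{CHT}. G\'erard-Varet and Dormy
\cite{GD} proved linear ill-posedness in Sobolev spaces by reducing it to the
following condition, which also underlies \cite{GN,LY}.

\begin{criterion}\label{crit}
For some $\tau\in\CC$ with $\Im\tau<0$, the equation
\begin{equation}\label{eq:W}
  (\tau-z^2)^2W'+\im\frac{d^3}{dz^3}\Big[(\tau-z^2)W\Big]=0
\end{equation}
has a smooth solution $W:\R\to\CC$ with $W(-\infty)=0$ and $W(+\infty)=1$.
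\end{criterion}

\noindent
Since $[(\tau-z^2)W]'''=(\tau-z^2)W'''-6zW''-6W'$, equation \eqref{eq:W} is the
following equation for $X=W'$:
\begin{equation}\label{eq:X}
  \im(\tau-z^2)X''-6\im zX'+\big((\tau-z^2)^2-6\im\big)X=0 .
\end{equation}
We write $\mathcal A_\tau=\{z\in\CC: z^2=\tau\}$ and $\omega=e^{-\im\pi/8}$, so that
$\omega^2=e^{7\pi\im/4}$ and $\omega^4=-\im$. Kummer's function is
\begin{equation*}
  \MB(r,s,\zeta)=\sum_{n=0}^\infty\frac{(r)_n}{(s)_n}\frac{\zeta^n}{n!},
  \qquad (r)_n=r(r+1)\cdots(r+n-1).
\end{equation*}
For $s>0$ it is entire in $(r,\zeta)$, and termwise differentiation gives
$\partial_\zeta\MB(r,s,\zeta)=\frac rs\MB(r+1,s+1,\zeta)$. For $\mu\in\CC$ we set
\begin{equation*}
  {\bf a}=-\frac{1+\mu}4,\qquad {\bf b}={\bf a}+1,\qquad
  {\bf c}=\frac{1-\mu}4,\qquad {\bf d}={\bf c}+1 .
\end{equation*}

\begin{theorem}[{\cite[Theorem 1.1]{DK}}]\label{thm:X}
Let $\tau\in\CC$ be arbitrary, and put $\mu=\omega^2\tau$ and $\eta=\omega z$. The
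functions
\begin{align*}
  X_{\tau,1}(z)&=\frac{e^{-\eta^2/2}}{(\tau-z^2)^2}
  \Big[\tau\,\MB\big({\bf a},\tfrac12,\eta^2\big)
  -4{\bf a}z^2\,\MB\big({\bf b},\tfrac32,\eta^2\big)\Big],\\
  X_{\tau,2}(z)&=\frac{z\,e^{-\eta^2/2}}{(\tau-z^2)^2}
  \Big[\MB\big({\bf c},\tfrac32,\eta^2\big)
  +\frac{\eta^2}3\,\MB\big({\bf d},\tfrac52,\eta^2\big)\Big]
\end{align*}
form a basis of the holomorphic solutions of \eqref{eq:X} on
$\CC\setminus\mathcal A_\tau$.
\end{theorem}

\begin{cor}[{\cite[Corollary 1.2]{DK}}]\label{cor:W}
Exactly one pair $(\tau,W)$ satisfies Criterion~\ref{crit}. It is given by
$\tau=e^{5\pi\im/4}$ and
\begin{equation}\label{eq:W0}
  W(z)=W_0(z):=\frac12\bigg(1+\erf\Big(\frac\eta{\sqrt2}\Big)
  +\sqrt{\frac2\pi}\,\frac{\eta\,e^{-\eta^2/2}}{1+\eta^2}\bigg),\qquad\eta=\omega z,
\end{equation}
where $\erf(\zeta)=\frac2{\sqrt\pi}\int_0^\zeta e^{-s^2}ds$.
\end{cor}

\noindent
In \cite{DK}, Theorem~\ref{thm:X} is proved by transforming \eqref{eq:X}, deriving
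two three-term recurrences, checking closed formulas for their solutions and
resumming. Here the two brackets arise by differentiating a single Kummer function
once. Finite sums of Kummer functions are also known to solve certain confluent
Heun equations \cite{II}; we do not use that theory.

\smallskip\noindent
Uniqueness is deduced in \cite{DK} from an auxiliary growth statement
(Corollary~1.7 there). Its proof requires the asymptotics of integrals of Kummer's
functions, with a separate analysis for exceptional values of $\mu$. We bypass that
statement and do not reprove it. Instead, we observe that for $F=(\tau-z^2)W$ the
combination
\[
  w=\tau F''-zF'+2F\qquad\text{solves}\qquad w''=\im(\tau-z^2)w .
\]
If $\Im\tau<0$ and $W$ is bounded, the maximum principle forces $w=0$, and this
determines $\tau$ and $W'$. The sign of $\Im\tau$ was exploited in a related way in
\cite[Section~3, Step~3]{GD}, where an energy identity excludes solutions that
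decay at both ends. The sequel \cite{DK2} gives a concise verification that the
particular profile \eqref{eq:W0} generates a mode. To our knowledge, the general
solution and uniqueness have so far been proved only as in \cite{DK}.

\subsection{The Prandtl modes and the harmonic oscillator}\label{sec:intro2}$\,$

\smallskip\noindent
For $\mu\in\CC$ and $\ee\in\{1,-1\}$, consider the harmonic oscillator
\begin{equation}\label{eq:osc}
  \psi''+(\mu+2\ee-\eta^2)\psi=0 .
\end{equation}
It is classical (cf.~Lemma~\ref{lem:osc}) that
\begin{equation*}
  \psi_{\mu,1}(\eta)=e^{-\eta^2/2}\MB\big({\bf a},\tfrac12,\eta^2\big),\qquad
  \psi_{\mu,2}(\eta)=\eta\,e^{-\eta^2/2}\MB\big({\bf c},\tfrac32,\eta^2\big)
\end{equation*}
solve \eqref{eq:osc} for $\ee=1$, while $g(\eta)=e^{\eta^2/2}\erf(\eta)$ solves it
for $\ee=-1$, $\mu=1$. Given a base point $\eta_*\in\CC$, define
\begin{equation}\label{eq:T}
  \TT_\ee\psi(\eta)=\int_{\eta_*}^\eta\Big(\ee+\frac{\eta^2-\xi^2}2\Big)\psi(\xi)\,d\xi
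  -\frac{\psi'(\eta_*)}2,\qquad
  \Ups_1=\TT_1\psi_{\mu,1},\qquad
  \Ups_2=\begin{cases}\TT_1\psi_{\mu,2}&\text{if }\mu\neq1,\\
  \TT_{-1}\,g&\text{if }\mu=1.\end{cases}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.4]{DK}}]\label{thm:modes}
Let $k\in\ZZ\setminus\{0\}$ and $\sigma,\eta_*\in\CC$. With $\pm={\rm sgn}(k)$, set
\begin{equation}\label{eq:mu}
  \mu=\frac{-\sigma e^{\pm\im\pi/4}+\alpha\sqrt{|k|}\,e^{\mp\im\pi/4}}{\sqrt{|\beta|}},
  \qquad\lambda=e^{\mp\im\pi/8}\sqrt[4]{|\beta||k|},\qquad\eta(y)=\lambda(y-a).
\end{equation}
The pair \eqref{eq:modes} is a smooth solution of \eqref{eq:Prandtl} if and only
if, for some $c_0,c_1,c_2\in\CC$,
\begin{equation}\label{eq:phi}
  \phi_k(y)=c_0\big(\mu-\eta(y)^2\big)+c_1\Ups_1(\eta(y))+c_2\Ups_2(\eta(y)),
  \qquad y\in\R_+ .
\end{equation}
For the choice $\eta_*=-\lambda a$, the no-slip conditions
$\phi_k(0)=\phi_k'(0)=0$ hold if and only if
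\begin{equation}\label{eq:bc}
  \begin{pmatrix}
  \mu-\eta_*^2&-\frac12\psi_{\mu,1}'(\eta_*)&-\frac12\psi_{\mu,2}'(\eta_*)\\[0.4em]
  -2\eta_*&\psi_{\mu,1}(\eta_*)&\psi_{\mu,2}(\eta_*)
  \end{pmatrix}
  \begin{pmatrix}c_0\\c_1\\c_2\end{pmatrix}=\begin{pmatrix}0\\0\end{pmatrix},
\end{equation}
where for $\mu=1$ the last column is replaced by
$\big(-\frac12g'(\eta_*),\,-g(\eta_*)\big)^{T}$.
\end{theorem}

\begin{remark}
For $\mu=1$ we have corrected a sign. The statement in \cite{DK} displays
$\TT_1g$, and accordingly $+g(\eta_*)$ in \eqref{eq:bc}. Its proof works with
$\frac12(-\partial_\eta^2+\eta^2-1)G$, where $G=\int_{\eta_*}^\eta g$, and this is
$\TT_{-1}g$ by \eqref{eq:two} below. The correction is necessary: inserting
$\TT_1g=\TT_{-1}g+2G$ into the mode equation \eqref{eq:Ups} leaves the remainder
$4(G'+\eta G)$, which is not identically zero because $G(\eta_*)=0$ and
$G\not\equiv0$.
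\end{remark}

\noindent
The transform \eqref{eq:T} is due to De Anna and Kortum. They justify it with
commutators and prove linear independence with ladder operators and several case
distinctions, separately from the proof of Theorem~\ref{thm:X}. Our simplification
is to compute the Wronskian of $\mu-\eta^2$ and $\TT_\ee\psi$, in which the integral
cancels. This one computation shows that $\TT_\ee\psi$ is a solution, produces
$X_{\tau,1}$ and $X_{\tau,2}$, and reduces independence to parity.

\section{Reduction to one third-order equation}\label{sec:forms}

\noindent
The changes of variables in this section are those of \cite{GD,DK}. Put
\begin{equation*}
  q(\eta)=\mu-\eta^2,\qquad \KK\Ups=q\Ups'-q'\Ups=q\Ups'+2\eta\Ups .
\end{equation*}
Both problems lead to the equation
\begin{equation}\label{eq:Ups}
  \Ups'''+\KK\Ups=0 ,
\end{equation}
of which $q$ is a solution, since $q'''=\KK q=0$.

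\subsection{The equation of the modes}
The pair \eqref{eq:modes} is divergence free, and the first equation of
\eqref{eq:Prandtl} becomes
\begin{equation}\label{eq:phiODE}
  \phi_k'''-\big(\sigma\sqrt{|k|}+\im kU_\sh\big)\phi_k'+\im kU_\sh'\,\phi_k=0 .
\end{equation}
By \eqref{eq:mu}, we have $\lambda^4=\im k\beta$ and
$\lambda^2\mu=-\sigma\sqrt{|k|}-\im k\alpha$. Hence
$\sigma\sqrt{|k|}+\im kU_\sh=-\lambda^2q(\eta(y))$ and
$\im kU_\sh'=2\lambda^3\eta(y)$. For $\phi_k(y)=\Ups(\eta(y))$, the left-hand side
of \eqref{eq:phiODE} is therefore $\lambda^3(\Ups'''+\KK\Ups)(\eta(y))$.

\subsection{The equation of the criterion}
Put $p(z)=\tau-z^2$ and $F=pW$. Since $p^2W'=pF'+2zF$, equation \eqref{eq:W} reads
\begin{equation}\label{eq:F}
  \im F'''+pF'+2zF=0 .
\end{equation}
Let $\mu=\omega^2\tau$ and $F(z)=\Ups(\omega z)$. Then
$pF'+2zF=\omega^{-1}(\KK\Ups)(\omega z)$ and
$\im F'''=\omega^{-1}\Ups'''(\omega z)$. Thus, if $\Ups$ is an entire solution of
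\eqref{eq:Ups}, then $F$ solves \eqref{eq:F}, and
\begin{equation}\label{eq:XfromUps}
  X(z)=\Big(\frac Fp\Big)'(z)=\frac{(\KK\Ups)(\omega z)}{\omega\,(\tau-z^2)^2}
  \qquad\text{solves \eqref{eq:X} on }\CC\setminus\mathcal A_\tau .
\end{equation}

\section{Proof of Theorem \ref{thm:X}}\label{sec:X}

\noindent
The following identity is the basis of both theorems.

\begin{lemma}\label{lem:key}
Let $\psi$ be an entire solution of \eqref{eq:osc}. Then $\Ups=\TT_\ee\psi$ solves
\eqref{eq:Ups}, and
\begin{equation}\label{eq:key}
  \KK\Ups=\ee q\psi-\eta\psi' .
\end{equation}
\end{lemma}

\begin{proof}
With $\Phi=\int_{\eta_*}^\eta\psi$, we have
\begin{equation}\label{eq:two}
  \Ups'=\ee\psi+\eta\Phi,\qquad 2\Ups=-\psi'-q\Phi .
\end{equation}
The first identity is the derivative of \eqref{eq:T}. In the second, both sides
agree at $\eta_*$, and both have derivative $2\ee\psi+2\eta\Phi$, since
$\psi''=-(q+2\ee)\psi$. Multiplying the first by $q$ and the second by $\eta$ and
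adding gives \eqref{eq:key}. Differentiating the first twice gives
$\Ups'''=\ee\psi''+2\psi+\eta\psi'=-\ee q\psi+\eta\psi'=-\KK\Ups$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:X}]
For $\ee=1$ and $\psi=e^{-\eta^2/2}f$, the right-hand side of \eqref{eq:key} is
$e^{-\eta^2/2}(\mu f-\eta f')$. We take $f=\MB({\bf a},\frac12,\eta^2)$ and
$f=\eta\MB({\bf c},\frac32,\eta^2)$. The formula for $\partial_\zeta\MB$ and the
relation $4{\bf c}=1-\mu$ yield
\begin{equation}\label{eq:R}
\begin{aligned}
  \KK\TT_1\psi_{\mu,1}&=e^{-\eta^2/2}R_1,&\qquad
  R_1&:=\mu\,\MB\big({\bf a},\tfrac12,\eta^2\big)
  -4{\bf a}\eta^2\MB\big({\bf b},\tfrac32,\eta^2\big),\\
  \KK\TT_1\psi_{\mu,2}&=(\mu-1)e^{-\eta^2/2}R_2,&\qquad
  R_2&:=\eta\,\MB\big({\bf c},\tfrac32,\eta^2\big)
  +\tfrac13\eta^3\MB\big({\bf d},\tfrac52,\eta^2\big).
\end{aligned}
\end{equation}
By \eqref{eq:XfromUps}, the functions $\omega X_{\tau,1}$ and $(\mu-1)X_{\tau,2}$
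solve \eqref{eq:X}. So does $X_{\tau,2}$ itself: this is clear for $\mu\neq1$, and
it follows for $\mu=1$ because $X_{\tau,2}$ and its $z$-derivatives are continuous
in $\tau$ wherever $z^2\neq\tau$.

The function $R_1$ is even. It is not identically zero, since $R_1(0)=\mu$, while
$R_1=\eta^2+O(\eta^4)$ if $\mu=0$. The function $R_2$ is odd, with $R_2'(0)=1$.
Hence $X_{\tau,1}$ and $X_{\tau,2}$ are linearly independent. They form a basis,
because a solution on the connected set $\CC\setminus\mathcal A_\tau$ is determined
by its value and its derivative at one point.
\end{proof}

\section{Proof of Theorem \ref{thm:modes}}\label{sec:modes}

\noindent
By Lemma~\ref{lem:key}, the entire functions $q,\Ups_1,\Ups_2$ solve
\eqref{eq:Ups}. We have $\KK q=0$, and by \eqref{eq:R} the function $\KK\Ups_1$ is
even and nonzero. The function $\KK\Ups_2$ is odd and nonzero. For $\mu\neq1$ this
is again \eqref{eq:R}. For $\mu=1$, identity \eqref{eq:key} gives the odd function
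$-qg-\eta g'$, whose derivative at $0$ is $-2g'(0)\neq0$.

Applying $\KK$ to a relation $c_0q+c_1\Ups_1+c_2\Ups_2=0$ therefore gives
$c_1=c_2=0$, and then $c_0=0$. By the identity theorem, the three functions remain
independent on the half-line $\eta(\R_+)$. Their compositions with $\eta(y)$ are
thus three independent solutions of the third-order linear equation
\eqref{eq:phiODE}, which proves the characterisation \eqref{eq:phi}.

Finally, let $\eta_*=-\lambda a=\eta(0)$. By \eqref{eq:two},
$\TT_\ee\psi(\eta_*)=-\frac12\psi'(\eta_*)$ and
$(\TT_\ee\psi)'(\eta_*)=\ee\psi(\eta_*)$. The two entries on the left of
\eqref{eq:bc} are therefore $\phi_k(0)$ and $\lambda^{-1}\phi_k'(0)$. \qed

\section{Proof of Corollary \ref{cor:W}: the maximum principle}\label{sec:W}

\noindent
Uniqueness needs only the boundedness of $W$. The proof takes place on the real
line and is independent of the two theorems.

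\begin{prop}\label{prop:bounded}
Let $\Im\tau<0$, and let $W:\R\to\CC$ be a smooth, bounded, non-constant solution
of \eqref{eq:W}. Then $\tau=e^{5\pi\im/4}$, and $W'$ is a constant multiple of
$e^{-\eta^2/2}(1+\eta^2)^{-2}$, where $\eta=\omega z$.
\end{prop}

\begin{proof}
\emph{Step 1: a second-order equation.} The function $F=pW$ solves \eqref{eq:F}. Set
\begin{equation*}
  w=\tau F''-zF'+2F,\qquad\text{so that}\qquad
  w'=\tau F'''-zF''+F',\qquad w''=\tau F''''-zF''' .
\end{equation*}
By \eqref{eq:F},
\begin{equation}\label{eq:w1}
  \tau w'+zw=\tau^2F'''+pF'+2zF=(\tau^2-\im)F''' .
\end{equation}
Applying $\tau\frac d{dz}-z$ to both sides gives
$\tau^2w''+pw=(\tau^2-\im)w''$, that is, $w''=\im pw$. With
$\kappa=\sqrt{-2\Im\tau}>0$, it follows that
\begin{equation}\label{eq:convex}
  \big(|w|^2\big)''=2|w'|^2+2\Re(\im p)\,|w|^2\ \ge\ \kappa^2|w|^2 .
\end{equation}

\emph{Step 2: $w$ vanishes.} Since $W$ is bounded, $F=O(z^2)$ as $|z|\to\infty$.
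Equation \eqref{eq:F} can be written as $(\im F''+pF)'=-4zF$. Hence $F''$, and then
$F'$ and $w$, grow at most polynomially. For $\delta>0$, the function
$h=|w|^2-\delta\cosh(\kappa z)$ thus tends to $-\infty$ at both ends and attains
its maximum at some $z_0$. By \eqref{eq:convex},
$0\ge h''(z_0)\ge\kappa^2h(z_0)$, so $h\le0$ on $\R$. Letting $\delta\to0$ gives
$w\equiv0$.

\emph{Step 3: the eigenpair.} The function $\im F'''=-p^2W'$ is not identically
zero, so \eqref{eq:w1} forces $\tau^2=\im$. As $\Im\tau<0$, this means
$\tau=e^{5\pi\im/4}=-\omega^{-2}$. Moreover, $w''=0$ reads $\tau F''''=zF'''$,
whence $F'''=Ce^{z^2/(2\tau)}=Ce^{-\eta^2/2}$. The claim follows from
$W'=-\im F'''/p^2$ and $p=\tau(1+\eta^2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:W}]
Let $\tau=e^{5\pi\im/4}$, so that $\mu=-1$ and ${\bf a}=0$. The function $W_0$ is
smooth on $\R$, because $1+\eta^2=p/\tau$ has no real zeros. Differentiating
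\eqref{eq:W0} gives
\begin{equation*}
  W_0'(z)=\omega\sqrt{\frac2\pi}\,\frac{e^{-\eta^2/2}}{(1+\eta^2)^2},
\end{equation*}
which is a multiple of $X_{\tau,1}$. Hence $W_0$ solves \eqref{eq:W}. Since
$|\arg\omega|<\pi/4$, the last term of \eqref{eq:W0} decays, and the Gaussian
integral gives
\begin{equation*}
  \erf\Big(\frac{\omega z}{\sqrt2}\Big)
  =\omega\sqrt{\frac2\pi}\int_0^ze^{-\omega^2s^2/2}\,ds\longrightarrow\pm1
  \qquad\text{as }z\to\pm\infty .
\end{equation*}
Thus $(\tau,W_0)$ satisfies Criterion~\ref{crit}. Conversely, for any pair
$(\tau,W)$ satisfying it, Proposition~\ref{prop:bounded} gives
$\tau=e^{5\pi\im/4}$ and $W=C_1W_0+C_2$. The two limits force $C_2=0$ and $C_1=1$.
\end{proof}

\appendix
\section{Solutions of the harmonic oscillator}

\begin{lemma}\label{lem:osc}
The functions $\psi_{\mu,1}$ and $\psi_{\mu,2}$ solve \eqref{eq:osc} for $\ee=1$,
and $g$ solves it for $\ee=-1$, $\mu=1$.
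\end{lemma}

\begin{proof}
For $\ee=1$ and $\psi=e^{-\eta^2/2}\sum_nf_n\eta^n$, equation \eqref{eq:osc} is
equivalent to $(n+1)(n+2)f_{n+2}=(2n-\mu-1)f_n$ for all $n\ge0$. This says that
\begin{equation*}
  f_{2m+2}=\frac{{\bf a}+m}{(\frac12+m)(m+1)}\,f_{2m},\qquad
  f_{2m+3}=\frac{{\bf c}+m}{(\frac32+m)(m+1)}\,f_{2m+1},
\end{equation*}
which are the defining recursions of the two Kummer series. Finally,
$g'=\eta g+\frac2{\sqrt\pi}e^{-\eta^2/2}$ implies $g''=(1+\eta^2)g$.
\end{proof}

\end{document}
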